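# A universal bound for the shears of spiralling triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every complete finite-area oriented hyperbolic surface has a spiralling triangulation whose shear parameters all have absolute value less than 49. The best previous bound, due to Abadie, grows logarithmically with the genus and the number of cusps. We also show that the optimal constant is at least $\log 3$ in every topological type except possibly the spheres with three or four punctures.

## 1. Introduction

Let $X$ be a complete, connected, oriented hyperbolic surface of finite area, of genus $g$ with $n$ cusps. A *spiralling triangulation* of $X$ is a geodesic lamination with finitely many leaves whose complementary regions are ideal triangles. Each end of a non-closed leaf goes into a cusp or spirals onto a closed leaf. The *shear* along a non-closed leaf is the signed distance between its two *shear points*, where it touches the inscribed circles of the two adjacent triangles.

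Let $\sigma(X)$ be the infimum, over all spiralling triangulations of $X$, of the largest absolute value of a shear. Let $\sigma_{g,n}$ be the supremum of $\sigma(X)$ over all surfaces of type $(g,n)$. This is the analogue for shears of the Bers constant.

**Previous results.** Abadie [1] proved
$$\sigma_{g,n}\le 12\log\bigl(8\pi(2g-2+n)\bigr)+25, \tag{1.1}$$
using the short hexagon decompositions of Parlier [8]. To my knowledge this is the best known bound; her later work [2] also uses bounds of logarithmic order. For triangulations with all ends in cusps, there are bounds depending on both the topology and the systole, due to M. Jiang and to Abadie (see [1, §§1 and 3.2]).

**New results.** We remove the dependence on the topology.

**Theorem A.** *Every $X$ has a spiralling triangulation whose shears all have absolute value less than $49$.*

The right side of (1.1) always exceeds $63$, so Theorem A improves it for every $(g,n)$. The order of magnitude is now optimal.

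**Theorem B.** *If $2g-2+n>0$ and $(g,n)\ne(0,3),(0,4)$, then $\log 3\le\sigma_{g,n}\le 49$.*

Our construction chooses the directions of spiralling. Proposition 6.1 shows that the bound $251$ holds however these directions are changed, so there is a universal bound under any convention.

We do not bound the lengths of the closed leaves, which are at most logarithmic in [1]. No universal bound on them is possible, since closed surfaces can have arbitrarily large systole.

**Idea of the proof.** The logarithm in (1.1) comes from regions of large injectivity radius. We fill these regions with a net of points at a fixed scale. Each net point then selects a neighbour in a Voronoi diagram. A theorem on independent transversals lets us make all the selections so that the resulting paths never turn back sharply. In the universal cover each path determines an ideal point, and these points are the vertices of the triangulation. Each shear can then be estimated from a bounded number of Voronoi cells.

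**Tools.** We use three standard results.

* **Collar theorem** [3, Theorems 4.1.1 and 4.4.6]. For disjoint simple closed geodesics, the open collars of width $\operatorname{arcsinh}(1/\sinh(\ell/2))$, where $\ell$ is the length of the geodesic, are embedded and pairwise disjoint. The open cusp neighbourhoods bounded by horocycles of length $2$ are also embedded, and are disjoint from these collars and from each other.

* **Spinning** [10, §3.9], [5], [1, §2.2]. Take a finite-area hyperbolic surface with closed geodesic boundary, a topological ideal triangulation of its interior, and an orientation of each boundary curve. The arcs straighten to disjoint geodesics that go into the cusps or spiral in the chosen directions. These geodesics cut the interior into ideal triangles. The length of each boundary curve (zero for a cusp) is the absolute value of the sum of the shears over the leaf ends converging to it.

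* **Haxell's theorem** [6]. Suppose the vertices of a finite graph of maximum degree at most $\Delta$, where $\Delta\ge1$, are partitioned into classes of size at least $2\Delta$. Then there is an independent set containing one vertex from each class.

**Notation.** A bar denotes closure in $\overline{\mathbb H}=\mathbb H\cup\partial\mathbb H$. We write $\angle_o(y,y')\in[0,\pi]$ for the angle at $o\in\mathbb H$. The visual metric on $\partial\mathbb H$ is
$$\rho_o(\zeta,\zeta')=\sin\bigl(\tfrac12\angle_o(\zeta,\zeta')\bigr)=1/\cosh d(o,\zeta\zeta').$$
In the upper half-plane,
$$\rho_i(\zeta,\infty)=(1+\zeta^2)^{-1/2},\qquad |\zeta-\zeta'|=\frac{\rho_i(\zeta,\zeta')}{\rho_i(\zeta,\infty)\,\rho_i(\zeta',\infty)}. \tag{1.2}$$

## 2. Sites and cells

Define $r$ and $R$ by $\cosh r=20$ and $\cosh R=1000$. Then $2r<R$ and $e^R<2000$.

Cut $X$ along a maximal, possibly empty, family of disjoint simple closed geodesics of length at most $2R$. These will be closed leaves, so it suffices to triangulate each resulting piece $Y$. Write $Y=\widetilde Y/G$, where $\widetilde Y\subset\mathbb H$ is convex and $G$ is a torsion-free Fuchsian group.

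A *peripheral site* is a boundary geodesic of $\widetilde Y$ or a parabolic fixed point of $G$. Maximality of the family gives:

**(P)** *An element of $G$ represented by a nontrivial simple loop of length at most $2R$ generates the stabilizer of a peripheral site.*

To each peripheral site $c$ we attach a function $\phi_c$ on $\mathbb H$ and an ideal point $\xi(c)$.

* Suppose $c$ is a geodesic covering a boundary curve of length $\ell$. Let $d_c$ be the signed distance to $c$, positive on the side of $\widetilde Y$. Put
$$a_c=\min\{1,\sinh(\ell/2)\},\qquad \phi_c=a_c\sinh d_c .$$
Orient $c$ so that $\widetilde Y$ is on its right, and let $\xi(c)$ be its forward endpoint.

* Suppose $c$ is a parabolic fixed point. Normalize so that $c=\infty$, with stabilizer generated by $z\mapsto z+1$. Put $\phi_c(z)=1/(2\operatorname{Im}z)$ and $\xi(c)=c$.

Call $c$ *long* if it is a geodesic with $a_c=1$, and *short* otherwise. Put $C_c=\{\phi_c<1\}$ if $c$ is short, and $C_c=\{\phi_c<1/\sinh(\ell/2)\}$ if $c$ is long. By the collar theorem the sets $C_c$ are pairwise disjoint. Since $\ell\le 2R$, each $C_c$ contains $\{\phi_c<10^{-3}\}$.

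For $t>0$, the set $Z_t=\{x:\phi_c(x)\ge t\text{ for all }c\}$ lies in $\widetilde Y$ and is compact modulo $G$. Choose a maximal $G$-invariant set $P\subset Z_{50}$ whose distinct points are at distance at least $2r$. The quotient $P/G$ is finite and may be empty. For $p\in P$ put
$$\phi_p(x)=\tfrac1{20}\cosh d(x,p).$$

A *site* is a peripheral site or a point of $P$. No nontrivial element of $G$ fixes two distinct sites. For every site $u$, the function $\phi_u$ is the restriction of a linear form in the hyperboloid model. It satisfies $|\nabla\phi_u|^2\le\phi_u^2+1$, so
$$\operatorname{arcsinh}\phi_u\ \text{ is 1-Lipschitz.} \tag{2.1}$$
For distinct sites $u,v$ define
$$W(u,v)=\{\phi_v\le\phi_u\}.$$

**Lemma 2.1.**

(a) *At every point of $\mathbb H$, $\min_u\phi_u\le50$.*

(b) *$W(u,v)$ is a closed half-plane on which $\phi_u\ge10^{-3}$. If $u$ or $v$ belongs to $P$, then $\phi_u\ge1$ on $W(u,v)$.*

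*Proof.* (a) Suppose $\phi_u(x)>50$ for all $u$. Then $x\in Z_{50}$, and $d(x,p)>R>2r$ for all $p\in P$. By maximality of $P$, the shortest nontrivial loop at the image of $x$ has length less than $2r$.

This loop is simple. By (P), we have $d(x,\gamma x)<2r$ for a generator $\gamma$ of the stabilizer of some peripheral site $c$. The quantity $\sinh(d(x,\gamma x)/2)$ equals $\phi_c(x)$ for a cusp, and $\sinh(\ell/2)\cosh d_c(x)$ for a geodesic. In both cases $\phi_c(x)\le\sinh r<50$, a contradiction.

(b) If both sites are peripheral, then $\max(\phi_u,\phi_v)\ge10^{-3}$ because $C_u\cap C_v=\emptyset$. If both lie in $P$, then $\max(\phi_u,\phi_v)\ge1$ because $d(u,v)\ge2r$. If $p\in P$ and $c$ is peripheral, then
$$\sinh(r+\operatorname{arcsinh}1)=\sqrt2\sinh r+\cosh r<50\le\phi_c(p).$$
By (2.1), $\phi_c\ge1$ on the ball $B(p,r)=\{\phi_p<1\}$. So again $\max(\phi_p,\phi_c)\ge 1$.

This proves the lower bounds. In each case both functions take values below the relevant bound. Hence the linear form $\phi_u-\phi_v$ takes both signs, and $W(u,v)$ is a half-plane. ∎

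The *cell* of a site $u$ is
$$V_u=\{x:\phi_u(x)\le\phi_v(x)\text{ for all }v\}.$$
Thus $V_v\subset W(u,v)$ for every $u\neq v$. This is a weighted Voronoi diagram, of the kind studied in [4] and [7].

Only finitely many of the sets $\{\phi_u\le50\}$ meet a given compact set. By Lemma 2.1, the cells therefore form a locally finite, $G$-invariant tessellation of $\mathbb H$ by convex polygons. For $p\in P$ we have
$$B(p,r)\subset V_p\subset\overline B(p,R).$$
For peripheral $c$ we have $V_c\supset\{\phi_c<10^{-3}\}$. In particular $V_c$ is unbounded and $\xi(c)\in\overline V_c$.

The edges lie in $Z_{10^{-3}}$, so they form finitely many orbits. They are compact: a noncompact edge would have nontrivial stabilizer, and some nontrivial element would then fix both adjacent sites.

**Lemma 2.2.** *If $p\in P$ and $1\ne\gamma\in G$, then $V_p$ and $V_{\gamma p}$ do not share an edge.*

*Proof.* Suppose $x$ lies on such an edge. The interior of $V_p$ embeds in $Y$, so $[p,x]\cup[\gamma^{-1}x,p]$ projects to a simple loop of length at most $2R$. By (P), $\gamma$ generates the stabilizer of a peripheral site $c$. The point $x$ is equidistant from $p$ and $\gamma p$, and $\phi_c(x)>0$.

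If $c$ is a cusp, normalized as above, the real parts of $x$ and $p$ differ by $1/2$. Hence
$$\cosh d(x,p)>\frac1{8\operatorname{Im}x\operatorname{Im}p}=\tfrac12\phi_c(x)\phi_c(p).$$

If $c$ is a geodesic, the projections of $x$ and $p$ to $c$ are at distance $\ell/2$. Since $\cosh(\ell/2)-1\ge\sqrt{1+a_c^2}-1\ge(\sqrt2-1)a_c^2$, we get
$$\begin{aligned}\cosh d(x,p)&=\cosh d_c(x)\cosh d_c(p)\cosh\tfrac\ell2-\sinh d_c(x)\sinh d_c(p)\\&>(\sqrt2-1)\,\phi_c(x)\phi_c(p).\end{aligned}$$

In both cases $\phi_p(x)>\frac{50}{20}(\sqrt2-1)\phi_c(x)>\phi_c(x)$. This contradicts $x\in V_p$. ∎

## 3. A forest without sharp turns

Put
$$\eta=2\arcsin\tfrac1{20}<0.1001,\qquad \theta=0.785<\pi/4 .$$
Then $\theta-7\eta>0.084$.

For $q\in P$ and $v\ne q$, the half-plane $W(q,v)$ misses the open ball $B(q,r)$. Therefore
$$\overline W(q,v),\text{ and in particular }V_v,\text{ has angular diameter at most }\eta\text{ as seen from }q. \tag{3.1}$$

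**Proposition 3.1.** *There is a $G$-equivariant choice of points $x_p\in\partial V_p$, for $p\in P$, none of them a vertex, with the following property. Let $f(p)$ be the site other than $p$ whose cell contains $x_p$. If $q=f(p)$ belongs to $P$, then*
$$\angle_q(x_p,x_q)\ge\theta. \tag{3.2}$$

*Proof.* Let $E$ bound the number of edges of the cells $V_p$, for $p\in P$, and let $N$ be a large integer. At each $p\in P$ choose, equivariantly, $N$ equally spaced rays that miss the vertices of $V_p$. A *candidate* is a pair $(p,x)$, where $x$ is the point at which one of these rays meets $\partial V_p$.

Join candidates $(p,x)$ and $(q,y)$ with $p\ne q$ if either

1. $x\in V_q$ and $\angle_q(x,y)<\theta$, or
2. $y\in V_p$ and $\angle_p(x,y)<\theta$.

Fix $(p,x)$. In case 1 the site $q$ is determined by $x$, so there are at most $N\theta/\pi+1$ such neighbours.

In case 2 the point $y$ lies on an arc of $\partial V_p$ that subtends the angle $2\theta$ at $p$. The vertices cut this arc into at most $E+1$ segments. Consider a segment lying in $V_p\cap V_q$, with $q\in P$, and subtending the angle $\omega$ at $p$. It lies on the perpendicular bisector of $[p,q]$, so it also subtends $\omega$ at $q$. It therefore carries at most $N\omega/(2\pi)+1$ candidates of $q$. Summing over the segments gives at most $N\theta/\pi+E+1$ neighbours in case 2.

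Pass to the quotient by $G$. We get a finite graph of maximum degree at most $2N\theta/\pi+E+2$. It has no loops, by Lemma 2.2. Its vertices are partitioned into classes of size $N$, indexed by $P/G$. Since $4\theta/\pi<1$, Haxell's theorem applies when $N$ is large. An independent transversal lifts to the required choice. ∎

Fix such a choice, and set $f(c)=c$ for peripheral $c$.

**Lemma 3.2.** *The map $f$ has no periodic point in $P$. The map $\xi$ extends equivariantly to all sites so that $\xi\circ f=\xi$ and*
$$\xi(p)\in\overline W(p,f(p))\qquad\text{for } p\in P.$$

*Proof.* Suppose $q=f(p)\in P$. The half-planes $W(q,p)$ and $W(q,f(q))$ contain $x_p$ and $x_q$ respectively, and both miss $B(q,r)$. By (3.1) and (3.2), they are separated by an angle of at least $\theta-2\eta$ at $q$. Their distance is therefore at least a universal $\varepsilon>0$. So $W(q,f(q))$ lies in $W(p,q)$, at distance at least $\varepsilon$ from its boundary.

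Along a forward orbit $p_0,p_1,\dots$ of $f$, the half-planes $W(p_j,p_{j+1})$ are thus strictly nested for as long as $p_j\in P$. This excludes periodic points.

If the orbit stays in $P$, the closures of these half-planes shrink to one ideal point, which we call $\xi(p_0)$. If the orbit reaches a peripheral site $c$, put $\xi(p_0)=\xi(c)$. This point lies in $\overline V_c$, hence in the closure of the last half-plane, hence in the closures of all of them. ∎

A *tree* is a connected component of the graph on the sites with edges $\{p,f(p)\}$, for $p\in P$. A tree contains at most one peripheral site, and $\xi$ is constant on it.

The *star* of a site $q$ is
$$\operatorname{St}(q)=\{q\}\cup f^{-1}(q).$$
The cell of each of its members meets $V_q$. We have $u\in\operatorname{St}(q)$ exactly when $q\in\{u,f(u)\}$. Since $f$ has no 2-cycles, two distinct sites lie in $\operatorname{St}(q)$ for at most one $q$.

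A *chain* is a sequence of sites, with repetitions allowed, in which consecutive cells meet.

**Lemma 3.3.**

(a) *Let $q\in P$, and let $u_1,\dots,u_k$ be a chain avoiding $q$, with $k\le6$ and $f(u_1)=q$. Then $\angle_q(y,\xi(q))>0.084$ for every $y\in\overline W(q,u_k)$.*

(b) *Let $q$ be any site. Suppose that $u\in\operatorname{St}(q)$, that $V_u\cap V_v\ne\emptyset$, and that $f(v)\notin\{u,q\}$. Then $\xi(v)\in\overline W(q,f(v))$. If $f(v)\in P$, then also $\xi(v)\notin\overline W(f(v),q)$.*

(c) *Two sites of the same tree whose cells meet lie in a common star.*

*Proof.* (a) By (3.1), $\angle_q(y,x_{u_1})\le k\eta$. By Lemma 3.2 and (3.1), $\angle_q(x_q,\xi(q))\le\eta$. Now (3.2) gives $\angle_q(y,\xi(q))\ge\theta-7\eta$.

(b) If $f(v)$ is peripheral, then $\xi(v)\in\overline V_{f(v)}\subset\overline W(q,f(v))$. Otherwise apply (a) at the site $f(v)$ to the chain $v,u,q$. This gives $\xi(v)\notin\overline W(f(v),q)$. Hence $\xi(v)$ lies in the closure of the opposite half-plane.

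(c) Suppose $u$ and $v$ are such sites and lie in no common star. Then $\{u,f(u)\}$ and $\{v,f(v)\}$ are disjoint. At most one of $f(u),f(v)$ is peripheral, so we may assume $f(v)\in P$. Two applications of (b) give
$$\xi(v)\notin\overline W(f(v),f(u)),\qquad \xi(u)\in\overline W(f(v),f(u)).$$
This contradicts $\xi(u)=\xi(v)$. ∎

## 4. The triangulation

Let $\mathcal I$ be the union of the edges that separate cells of different trees. It is a $G$-invariant graph with no vertex of valence one.

The components of $\mathbb H\setminus\mathcal I$ are the sets $U_T$, where $T$ is a tree and $U_T$ is the interior of the union of its cells. Each $U_T$ is unbounded, since $T$ contains a peripheral site or is infinite. Consequently no Jordan curve can enclose any $U_T$. It follows that $\mathcal I$ has no cycles and that each $U_T$ is simply connected.

**Lemma 4.1.** *Let $J$ be a finite edge path in $\mathcal I$ whose interior vertices have valence two in $\mathcal I$. Then the sites whose cells border the edges of $J$ on a given side all lie in one star.*

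*Proof.* List the sites on one side in order as $u_0,\dots,u_k$, with consecutive terms distinct. They belong to one tree, because the interior vertices have valence two. By Lemma 3.3(c), each consecutive pair lies in a unique star.

For $0<j<k$, call $u_j$ a *switch* if the stars containing $\{u_{j-1},u_j\}$ and $\{u_j,u_{j+1}\}$ differ. Its *stretch* is the corresponding subpath of $J$ along $V_{u_j}$. It suffices to show that there is no switch on either side.

Suppose there is one. Among the switches on both sides, choose a switch $u$ whose stretch $J_0$ has the fewest edges. Its two stars are $\operatorname{St}(u)$ and $\operatorname{St}(f(u))$, so $u\in P$. One neighbour $p$ of $u$ in the list satisfies $f(p)=u$. The other neighbour $v$ lies in $\operatorname{St}(f(u))\setminus\{u\}$.

Let $y\in V_p$ and $y'\in V_v$ be the endpoints of $J_0$. Apply (3.1) to $V_p$, and then to the chain $v,f(u)$. This gives
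$$\angle_u(x_p,y)\le\eta,\qquad \angle_u(y',x_u)\le2\eta .$$

The list of sites on the opposite side of $J_0$ has no switch, since such a switch would have a shorter stretch. So these sites lie in one star $\operatorname{St}(q')$, in a tree not containing $u$. There is then a chain $v_1,q',v_2$ with $y\in V_{v_1}$ and $y'\in V_{v_2}$. Hence $\angle_u(y,y')\le3\eta$.

Altogether $\angle_u(x_p,x_u)\le6\eta<\theta$, contradicting (3.2). ∎

Say that a site $q$ *anchors* a set $J\subset\mathbb H$ if both of the following hold:

* the cells of the members of $\operatorname{St}(q)$ cover $J$;
* $J$ meets the cell of some site $p$ with $f(p)=q$.

A nonempty subset of a single cell $V_u$ is anchored by $f(u)$. A path as in Lemma 4.1 is anchored by a site of the tree on each of its two sides. Indeed, if only one site $u$ occurs on that side, take $f(u)$. Otherwise take the centre of the star given by the lemma.

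**Proposition 4.2.** *There is a spiralling triangulation of $Y$ with the following property. For each lift $e$ of a non-closed leaf there are sites $q,q'$ and a set $J$ anchored by both, such that:*

* *the endpoints of $e$ are $\xi(q)$ and $\xi(q')$;*
* *the third vertex of each triangle adjacent to $e$ is $\xi(w)$, for some site $w$ with $V_w\cap J\neq\emptyset$.*

*Proof.* Consider the finite graph $I=\mathcal I/G$ in the interior of $Y$.

*No component of $I$ is a circle.* A circle would lift to a bi-infinite path with all vertices of valence two, translated along itself by some $\gamma\ne1$. By Lemma 4.1, on each side of this path there is either a single site, or a set of sites lying in a unique star. So $\gamma$ fixes a site in each of two different trees, which is impossible. Since $I$ has no vertex of valence one, each of its components has negative Euler characteristic.

*The components of $(\mathbb H/G)\setminus I$ are annuli.* The stabilizer $G_T$ of a tree $T$ fixes the ideal point $\xi(T)$, so it is trivial or infinite cyclic. If $T$ contains a peripheral site, then $G_T$ is the stabilizer of that site. Otherwise $T$ is an infinite subset of $P$, and $G_T$ is nontrivial because $P/G$ is finite. So $U_T/G_T$ is an open annulus. In the first case it contains the corresponding funnel or a neighbourhood of the corresponding cusp. In the second case it is relatively compact in the interior of $Y$.

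Let $\Gamma$ consist of one core curve from each annulus of the second kind. Then $\operatorname{int}(Y)\setminus\Gamma$ is an open regular neighbourhood of $I$, so all its components have negative Euler characteristic. Hence the curves of $\Gamma$ are essential, non-peripheral and pairwise non-isotopic. Orient the core of $U_T/G_T$ so that its lift to $U_T$ runs towards $\xi(T)$.

Erase the vertices of valence two from $I$. The arcs dual to the remaining edges cut $\operatorname{int}(Y)\setminus\Gamma$ into topological ideal polygons, one for each vertex of valence at least three. Add diagonals to obtain a topological ideal triangulation.

Now make $\Gamma$ geodesic and spin this triangulation, using the orientations chosen on $\Gamma$ and on $\partial Y$. In the universal cover, the end of an arc lying in $U_T$ goes to $\xi(T)$. Thus the vertices of the polygon dual to a vertex $z$ of $\mathcal I$ have the form $\xi(w)$ with $z\in V_w$.

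If $e$ is dual to a path of $\mathcal I$, let $J$ be that path, including its endpoints. Let $q$ and $q'$ anchor it from its two sides.

If $e$ is a diagonal of the polygon dual to $z$, it joins $\xi(u)$ to $\xi(u')$ for some sites with $z\in V_u\cap V_{u'}$. Take $J=\{z\}$, $q=f(u)$ and $q'=f(u')$. ∎

## 5. The shear estimate

Fix $e,q,q',J$ as in Proposition 4.2, and write $\xi=\xi(q)$ and $\xi'=\xi(q')$.

### A base point

Along the geodesic $\partial W(q,q')$, the function $\phi_q=\phi_{q'}$ has the form $Ae^t+Be^{-t}$ in arclength, and it is at least $10^{-3}$. It therefore attains its minimum $m$ at a point $o$.

Starting from any point of $W(q,q')$ and moving straight towards the site $q$, we decrease $\phi_q$ and eventually leave $W(q,q')$. So $m$ is the minimum of $\phi_q$ on all of $W(q,q')$. The same holds with $q$ and $q'$ exchanged. Hence $m\le\max(\phi_q,\phi_{q'})$ everywhere.

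Take $z\in J$, and $u\in\operatorname{St}(q)$ with $z\in V_u$. Either $u=q$, or $u\in P$ and $d(z,x_u)\le2R$ with $x_u\in V_q$. Since $\phi_q\le50$ on $V_q$, (2.1) gives
$$\phi_q(z)\le\sinh(\operatorname{arcsinh}50+2R)<\tfrac12\bigl(50+\sqrt{2501}\bigr)\,2000^2 .$$
The same bound holds for $\phi_{q'}(z)$. Therefore
$$10^{-3}\le m\le2.01\cdot10^8. \tag{5.1}$$

### Horocyclic lengths

Let $\zeta$ be the third vertex of a triangle adjacent to $e$. In a half-plane chart with $\xi=\infty$, put
$$h(\xi;\xi',\zeta)=\frac{|\xi'-\zeta|}{\operatorname{Im}o}.$$
This is Penner's $h$-length [9] of the corner at $\xi$, measured on the horocycle through $o$. It does not depend on the chart.

**Proposition 5.1.** $h(\xi;\xi',\zeta)\le198\,(m+1+2/m)$.

*Proof.* Write $h=h(\xi;\xi',\zeta)$. Choose $w$ with $\zeta=\xi(w)$ and $V_w\cap J\ne\emptyset$. Then choose $z\in V_w\cap J$, and $v_0\in\operatorname{St}(q')$ with $z\in V_{v_0}$.

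The points $\xi,\xi',\zeta$ are distinct, so $q,q',w$ lie in three different trees. Apply Lemma 3.3(b) to a site in $f^{-1}(q')$ whose cell meets $J$, and then to $w$. This gives
$$\xi'\in\overline W(q,q'),\qquad \zeta\in\overline W(q,f(w)). \tag{5.2}$$

**Case 1: $q\in P$.** Normalize so that $q=i$ and $\xi=\infty$, and write $\rho=\rho_i$. Choose $p$ with $f(p)=q$ whose cell meets $J$. Choose $v_1\in\operatorname{St}(q')$ whose cell meets $V_p$. Then
$$p,\ v_1,\ q',\ v_0,\ w,\ f(w)$$
is a chain avoiding $q$. By Lemma 3.3(a) and (5.2), both $\rho(\xi',\infty)$ and $\rho(\zeta,\infty)$ exceed $\sin0.042>1/25$.

Lemma 3.3(a) also shows that $\infty\notin\overline W(q,q')$. So this set is a Euclidean half-disc containing $o$, and it contains the ideal point $\tau=\operatorname{Re}o$. Applying (3.1) to the last four terms of the chain gives
$$\rho(\tau,\xi')\le\tfrac1{20},\qquad\rho(\tau,\zeta)\le\tfrac15,\qquad\rho(\xi',\zeta)\le\tfrac15 .$$
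By the triangle inequality,
$$\rho(\tau,\infty)\le\tfrac94\,\rho(\xi',\infty),\qquad\rho(\tau,\infty)\le6\,\rho(\zeta,\infty).$$

Finally, $20m=\cosh d(i,o)=(1+|o|^2)/(2\operatorname{Im}o)$. Hence $1/\operatorname{Im}o\le40m\,\rho(\tau,\infty)^2$. By (1.2),
$$h\le\frac{\rho(\xi',\zeta)\cdot40m\,\rho(\tau,\infty)^2}{\rho(\xi',\infty)\,\rho(\zeta,\infty)}\le\tfrac15\cdot40\cdot\tfrac94\cdot6\,m=108\,m .$$

**Case 2: $q$ is a cusp.** Use the normalization of Section 2. The triangle $(\infty,\xi',\zeta)$ and its translate by $1$ have disjoint interiors, so $|\xi'-\zeta|\le1$. Hence $h\le1/\operatorname{Im}o=2m$.

**Case 3: $q$ is a geodesic.** Normalize so that $q$ is the imaginary axis, $\xi=\infty$, and $\widetilde Y\subset\{\operatorname{Re}\ge0\}$. Write $a=a_q$.

For each site $v\ne q$, the half-plane $W(q,v)$ lies to the right of $q$, at some distance $\delta_v>0$. Let their common perpendicular lie on the circle of Euclidean radius $t_v$ about $0$. Then $W(q,v)$ is the half-disc over $[\alpha_v,\beta_v]$, where
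$$\alpha_v=t_v\tanh(\delta_v/2),\qquad\beta_v=t_v\coth(\delta_v/2).$$

Put $\delta=\delta_{q'}$. The point $o$ is the point of $W(q,q')$ closest to $q$. So $a\sinh\delta=m$ and $\operatorname{Im}o=t_{q'}/\cosh\delta$. Using $\cosh\delta\le1+\sinh\delta$ and $a\le1$, we get
$$\frac{a\beta_{q'}}{\operatorname{Im}o}=a\,\frac{\cosh\delta+\cosh^2\delta}{\sinh\delta}\le a\Bigl(\sinh\delta+1+\frac2{\sinh\delta}\Bigr)\le m+1+\frac2m .$$
It therefore suffices to prove
$$|\xi'-\zeta|\le198\,a\beta_{q'}. \tag{5.3}$$
By (5.2), we have $0<\xi'\le\beta_{q'}$ and $\zeta>0$.

*Suppose $q$ is short*, so that $a=\sinh(\ell/2)<1$. The triangle $(\infty,\xi',\zeta)$ and its image under multiplication by $e^\ell$ have disjoint interiors. Hence
$$|\xi'-\zeta|\le(e^\ell-1)\min(\xi',\zeta)\le2ae^{\ell/2}\beta_{q'}\le5a\beta_{q'} .$$

*Suppose $q$ is long*, so that $a=1$. Put $\kappa=(1+\sqrt2)^2$, and note that $\coth(\frac12\operatorname{arcsinh}1)=1+\sqrt2$. For $v\in P$, Lemma 2.1(b) gives $\sinh\delta_v\ge1$. Hence
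$$\beta_v\le\kappa\alpha_v\qquad\text{for } v\in P. \tag{5.4}$$
We claim that also
$$\xi(v)\le\kappa\alpha_v\qquad\text{for peripheral } v\ne q. \tag{5.5}$$

Such a site $v$ is invariant under inversion in some circle about $0$. This inversion preserves $\phi_q$ and $\phi_v$, and hence $W(q,v)$. So its radius is $t_v$. By our choice of orientations, $\xi(v)$ is the *left* endpoint of $v$ when $v$ is a geodesic. In all cases, then, $\xi(v)\le t_v$. There are two possibilities.

* If $v$ is long, then $d(q,v)=2\delta_v$. So $\xi(v)=t_v\tanh\delta_v\le2\alpha_v$.

* If $v$ is short, then $\phi_v\ge1$ on the geodesic $q$, because $q\subset C_q$. At the point of $W(q,v)$ closest to $q$ we have $\phi_v=\sinh\delta_v$. By (2.1), $\operatorname{arcsinh}1\le2\delta_v$. So
$$\xi(v)\le\alpha_v\coth(\delta_v/2)\le2\alpha_v\coth\delta_v\le2(1+\sqrt2)\alpha_v.$$

This proves (5.5).

Now follow the chain $q',v_0,w,f(w)$. The intervals $[\alpha_v,\beta_v]$ of consecutive terms intersect, because their cells do. Either $v_0=q'$ or $v_0\in P$, and either $w=f(w)$ or $w\in P$. So (5.4) gives
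$$\operatorname{Re}z\le\beta_{v_0}\le\kappa\beta_{q'},\qquad \alpha_{f(w)}\le\kappa\alpha_w\le\kappa\operatorname{Re}z .$$
By (5.2), (5.4) and (5.5), we also have $\zeta\le\kappa\alpha_{f(w)}$. Thus
$$\zeta\le\kappa^3\beta_{q'},\qquad\text{where } \kappa^3=99+70\sqrt2<198.$$
This proves (5.3). ∎

### Proof of Theorem A

By Proposition 5.1 and (5.1), $h(\xi;\xi',\zeta)<4\cdot10^{10}$. The point $o$ and the hypotheses are symmetric in $q$ and $q'$, so the same bound holds for $h(\xi';\xi,\zeta)$.

Normalize so that $\xi=\infty$ and $\xi'=0$. Let $\zeta_1,\zeta_2$ be the third vertices of the two triangles adjacent to $e$, with $|\zeta_1|\ge|\zeta_2|$. The shear points are $i|\zeta_1|$ and $i|\zeta_2|$. Using the chart $z\mapsto-1/z$ for the second formula below, we have
$$h(\xi;\xi',\zeta_1)=\frac{|\zeta_1|}{\operatorname{Im}o},\qquad h(\xi';\xi,\zeta_2)=\frac{|o|^2}{|\zeta_2|\operatorname{Im}o}.$$
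Since $|o|\ge\operatorname{Im}o$, the shear $s$ along $e$ satisfies
$$|s|=\log\frac{|\zeta_1|}{|\zeta_2|}\le\log\bigl(h(\xi;\xi',\zeta_1)\,h(\xi';\xi,\zeta_2)\bigr)<2\log(4\cdot10^{10})<49 .$$

The triangulations of the pieces $Y$, together with the geodesics along which we cut, form the required spiralling triangulation of $X$. ∎

## 6. Other spiralling directions, and the lower bound

**Proposition 6.1.** *Suppose all shears of a spiralling triangulation have absolute value at most $S$. Reverse the direction of spiralling along any set of sides of closed leaves. Then all the new shears have absolute value at most $5S+6$.*

*Proof.* Work in the universal cover of a component of $X$ cut along the closed leaves. Each ideal vertex $\xi$ is replaced by a point $\xi^*$. This is either $\xi$ itself or the other endpoint of the boundary geodesic ending at $\xi$. The open arc of $\partial\mathbb H$ behind such a geodesic contains no ideal vertex.

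Let $\xi_1\xi_2\xi_3\xi_4$ be the quadrilateral around a leaf, and let $o$ be the midpoint of the two shear points on that leaf. Beyond the side $\xi_j\xi_{j+1}$ lies a triangle $\xi_j\zeta_j\xi_{j+1}$. Beyond $\xi_j\zeta_j$ lies a triangle $\xi_j\zeta_j'\zeta_j$.

Two shear points of one triangle are less than $1$ apart. So the leaf $\zeta_j'\zeta_j$ passes within distance
$$D=\tfrac S2+1+S+1+S+1$$
of $o$. The arc of $\partial\mathbb H$ cut off by this leaf lies between $\xi_j^*$ and $\xi_{j+1}^*$. This holds for all four values of $j$, so
$$e^{-D}\le\rho_o(\xi_j^*,\xi_{j+1}^*)\le1.$$
Up to sign, the new shear is
$$\log\frac{\rho_o(\xi_1^*,\xi_2^*)\,\rho_o(\xi_3^*,\xi_4^*)}{\rho_o(\xi_2^*,\xi_3^*)\,\rho_o(\xi_4^*,\xi_1^*)}.$$
Its absolute value is at most $2D=5S+6$. ∎

**Lemma 6.2.** *Suppose all shears of a spiralling triangulation have absolute value at most $S$. If a closed geodesic of length $\ell$ is not a leaf, then $\sinh^2(\ell/2)\ge e^{-S}$.*

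*Proof.* Let $\tilde\gamma$ be a lift of the geodesic. Ideal vertices are parabolic fixed points or endpoints of lifts of closed leaves. By discreteness, $\tilde\gamma$ does not end at one. So it crosses two sides of some triangle. Put their common vertex at $\infty$.

The successive adjacent triangles at this vertex form a fan $(\infty,x_j,x_{j+1})$, $j\in\mathbb Z$. There are finitely many orbits of corners, so a nontrivial deck transformation fixing $\infty$ shifts the fan. Hence the monotone sequence $(x_j)$ is unbounded. After reflecting and reindexing, we may assume it increases to $+\infty$.

For some $j$, the geodesic $\tilde\gamma$ then crosses the leaves $x_{j-1}\infty$, $x_j\infty$ and $x_jx_{j+1}$ consecutively. The distance $d$ between the first and the third satisfies
$$\sinh^2(d/2)=\frac{x_j-x_{j-1}}{x_{j+1}-x_j}\ge e^{-S}.$$

The two segments of $\tilde\gamma$ between these three leaves cut off vertices on opposite sides of $\tilde\gamma$. They are therefore not identified by the translation along $\tilde\gamma$, and their total length is at most $\ell$. So $d\le\ell$. ∎

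**Proof of Theorem B.** The upper bound is Theorem A. For the lower bound, put $\ell=\log3$, so that $\sinh^2(\ell/2)=1/3$, and let $0<\varepsilon<\ell$.

Choose $X$ with a pants decomposition in which all curves have length at most $\ell$, and one pair of pants $Q$ has boundary lengths $\ell,\ell,\varepsilon'$, where $\varepsilon'\in\{0,\varepsilon\}$. If $g\ge1$, take $Q$ to be a one-holed or once-punctured torus cut along a curve. If $g=0$ and $n\ge5$, take $Q$ to be bounded by two curves and one cusp.

Suppose a spiralling triangulation of $X$ has largest absolute shear $S<\log3$. By Lemma 6.2, every pants curve is a leaf. So $Q$ is cut into two ideal triangles by three leaves. There are two combinatorial types.

In the first type, two of the three ends of $Q$ each receive a single leaf end. One of these two has length $\ell$. That leaf then has shear $\pm\ell$, contradicting $S<\ell$.

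In the second type, one leaf joins each pair of ends. With the evident notation,
$$s_{12}+s_{13}=L_1,\qquad s_{12}+s_{23}=L_2,\qquad s_{13}+s_{23}=L_3,$$
where $|L_1|=|L_2|=\ell$ and $|L_3|\le\varepsilon$. If $L_1=L_2$, then $2s_{12}=2L_1-L_3$. If $L_1=-L_2$, then $2s_{13}=2L_1+L_3$. Either way, $S\ge\ell-\varepsilon/2$.

Thus $\sigma(X)\ge\log3-\varepsilon/2$. Letting $\varepsilon\to0$ finishes the proof. ∎
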